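\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LD}{\mathcal{L}_{\rm D}}
\newcommand{\HD}{\mathcal{H}_{\rm D}}
\newcommand{\me}{m_{\rm e}}
\newcommand{\mb}{m_{{\rm b}\alpha}}
\newcommand{\proof}{\noindent{\bf Proof\,:} }
\newcommand{\qed}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{\bf A Short Derivation of the 1.5 Post-Coulombian Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kunze and Spohn showed that $N$ slow and widely separated rigid charges, coupled
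to the Maxwell field, follow the Darwin dynamics corrected by dipole radiation
damping. We give a short proof of their theorem which never differentiates the
true acceleration. The retarded force is expanded only for cubic orbits, and an
elementary Lipschitz estimate for the Li\'enard--Wiechert field carries the
expansion over to the true orbit. Runaway solutions are excluded by a contraction
argument. The error bounds for positions, velocities, and accelerations improve on
the original ones by a factor $|v/c|$.
\end{abstract}


\section{Introduction}

When slow bodies interact through a wave field, the energy they radiate enters
their equations of motion only at a high order in $|v/c|$. For a binary pulsar it
is the fifth order, for electric charges the third. Such corrections are usually
found by formal expansion. It is much harder to prove that a solution of the
truncated equations stays close to the true orbit. For extended charges this is the
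main theorem of Kunze and Spohn \cite{KS2}, and our aim is a short proof of it.

We put $c=1$. In the Abraham model, particle $\alpha\in\{1,\dots,N\}$ has position
$q_\alpha$, velocity $v_\alpha=\dot q_\alpha$, bare mass $\mb>0$, and a rigid charge
density $e_\alpha\varphi$. Here $\varphi\ge0$ is smooth and radial, has integral one,
and vanishes for $|x|\ge R_\varphi$. The fields obey
\begin{equation}\label{maxwell}
\begin{aligned}
 \partial_tB&=-\nabla\wedge E, &
 \partial_tE&=\nabla\wedge B-\sum_\alpha e_\alpha\varphi(x-q_\alpha)v_\alpha,\\
 \nabla\cdot B&=0, & \nabla\cdot E&=\sum_\alpha e_\alpha\varphi(x-q_\alpha),
\end{aligned}
\end{equation}
and with $\gamma_\alpha=(1-v_\alpha^2)^{-1/2}$ the particles obey
\begin{equation}\label{lorentz}
 \frac{d}{dt}(\mb\gamma_\alpha v_\alpha)=F_\alpha
 :=e_\alpha\int d^3x\,\varphi(x-q_\alpha)\,(E+v_\alpha\wedge B).
\end{equation}

Positions and velocities of the approximating system are called $r_\alpha$ and
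$u_\alpha$. Let $r_{\alpha\beta}=r_\alpha-r_\beta$ and
$n_{\alpha\beta}=r_{\alpha\beta}/|r_{\alpha\beta}|$. The conservative part of this
system comes from the Darwin Lagrangian
\begin{equation}\label{darwin}
 \LD=\sum_\alpha\Big(\frac{m_\alpha}{2}u_\alpha^2+\frac{m_\alpha^*}{8}u_\alpha^4\Big)
 -\sum_{\alpha<\beta}\frac{e_\alpha e_\beta}{4\pi|r_{\alpha\beta}|}
 \Big(1-\frac{u_\alpha\cdot u_\beta
 +(u_\alpha\cdot n_{\alpha\beta})(u_\beta\cdot n_{\alpha\beta})}{2}\Big),
\end{equation}
whose energy is $\HD=u\cdot\partial\LD/\partial u-\LD$. With
$\psi=\varphi*\varphi$ the masses are
\begin{equation}\label{masses}
 m_\alpha=\mb+\frac43e_\alpha^2\me,\qquad
 m_\alpha^*=\mb+\frac{16}{15}e_\alpha^2\me,\qquad
 \me=\frac12\int d^3z\,\frac{\psi(z)}{4\pi|z|}.
\end{equation}
Equivalently, $\me=\frac12\int d^3k\,|\hat\varphi(k)|^2k^{-2}$. Radiation damping
adds one term, which gives the effective equation
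\begin{equation}\label{eff}
 \frac{d}{dt}\frac{\partial\LD}{\partial u_\alpha}
 =\frac{\partial\LD}{\partial r_\alpha}
 +\frac{e_\alpha}{6\pi}\sum_\beta e_\beta\ddot u_\beta,\qquad \alpha=1,\dots,N.
\end{equation}
This equation is of third order and has runaway solutions. One therefore has to
select the initial acceleration as a function of position and velocity, and then to
compare the selected solution with the true one.

The Darwin approximation was justified in \cite{KS1} and equation (\ref{eff}) in
\cite{KS2}; see also \cite{Spohn}. For the Vlasov--Maxwell system the Coulomb,
Darwin, and radiation orders are treated in \cite{Schaeffer}, \cite{BK}, and
\cite{Bauer}, with initial fields adapted to the approximation. The proof in
\cite{KS2} expands the retarded force along the true orbit. It needs bounds on
$\dot v$, $\ddot v$, and $\dddot v$, which build on \cite{KS1} and fill the longest
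section of \cite{KS2}. The initial acceleration is selected there by geometric
singular perturbation theory, after a reduction that removes the degeneracy of the
matrix in front of $\ddot u$.

We argue differently, in three steps.
\begin{itemize}
\item[(i)] If two orbits share their present position and velocity, their retarded
fields at distance $d$ differ by at most $C/d$ times the difference of their past
accelerations. Only one of the two orbits has to be smooth. It is therefore enough to
expand the force for cubic polynomials, which is a finite-dimensional calculation.
\item[(ii)] The operator which contains the small coefficient of $\ddot u$ has an
explicit and uniformly bounded inverse. A contraction then yields solutions of
(\ref{eff}) without runaway.
\item[(iii)] By (i), the difference of the true and the effective acceleration obeys
a scalar delay inequality. One weighted supremum estimate solves it, the initial
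layer included.
\end{itemize}
No estimate from \cite{KS1,KS2} is used. We rely only on well-posedness, the
Li\'enard--Wiechert formula, and basic calculus and ODE theory.

Several ingredients are old. Continuing the orbits backwards by straight lines, and
absorbing the self-force through small charges, are ideas found in \cite{KS2}. The
series for the retarded potentials and the gauge transformation leading to $\LD$ are
classical \cite[\S\S\,65, 75]{LL}. Placing all regularity demands on the smooth one
of two solutions is familiar from numerical analysis \cite{Strang}. Step (ii) uses
the integral form of the Lorentz--Dirac equation \cite{Haag,Rohrlich}, which Hale and
Stokes \cite{HS} treated as a fixed point problem. The inequality in (iii) is of
Halanay's type \cite{Halanay}. For radiation damping viewed as a small-delay problem
see also \cite{CKMR}.


\section{Scales}

The small parameter $\eps$ is the inverse of the typical distance between the
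particles. Coulomb accelerations are then of order $\eps^2$. The matching velocities
are of order $\sqrt\eps$, and the configuration changes over times of order
$\eps^{-3/2}$. We pass to the Coulomb scale by
\begin{equation}\label{scale}
 \sigma=\eps^{3/2}t,\qquad Q(\sigma)=\eps q(t),\qquad X(\sigma)=\eps r(t),
\end{equation}
and write a prime for $d/d\sigma$. Thus $v=\sqrt\eps\,Q'$ and $\dot v=\eps^2Q''$. On
this scale light crosses a particle in time $\cO(\eps^{3/2})$ and travels between two
particles in time $\cO(\sqrt\eps)$. These are the two delays of the problem.

If $(r,u,\dot u,\ddot u)=(\eps^{-1}X,\sqrt\eps\,U,\eps^2A,\eps^{7/2}J)$, then the left
side of (\ref{eff}) minus the right side equals $\eps^2\cR_\alpha$, where
\begin{equation}\label{residual}
 \cR(X,U,A,J)=mA-G(X)-\eps H(X,U,A)-\eps^{3/2}PJ
\end{equation}
and
\[
 (mA)_\alpha=m_\alpha A_\alpha,\qquad
 G_\alpha(X)=\sum_{\beta\ne\alpha}\frac{e_\alpha e_\beta}{4\pi}
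 \frac{X_\alpha-X_\beta}{|X_\alpha-X_\beta|^3},\qquad
 (PJ)_\alpha=\frac{e_\alpha}{6\pi}\sum_\beta e_\beta J_\beta .
\]
The function $H$ collects the Darwin corrections. It does not depend on $\eps$, is
affine in $A$, involves $X$ only through the differences $X_\alpha-X_\beta$, and is
smooth when none of these vanishes. Nothing else about $H$ will be needed. On
$\R^{3N}$ we use the norm $|Z|=\max_\alpha|Z_\alpha|$.


\section{Main results}

The initial field is the sum of the fields which accompany the charges in uniform
motion. For initial positions $q_\alpha^0$ and velocities $v_\alpha^0$ it reads
\begin{equation}\label{solitons}
\begin{aligned}
 E(x,0)&=\sum_\alpha\big(-\nabla\phi_\alpha
 +(v_\alpha^0\cdot\nabla\phi_\alpha)v_\alpha^0\big)(x-q_\alpha^0),\\
 B(x,0)&=-\sum_\alpha v_\alpha^0\wedge\nabla\phi_\alpha(x-q_\alpha^0),\qquad
 \hat\phi_\alpha(k)=\frac{e_\alpha\hat\varphi(k)}{k^2-(k\cdot v_\alpha^0)^2}.
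\end{aligned}
\end{equation}
These fields satisfy the constraints, and they and their curls are square integrable.
For such data (\ref{maxwell}), (\ref{lorentz}) has a unique global solution, with
$q_\alpha\in C^2([0,\infty[)$ and $|v_\alpha|<1$; see \cite{BDD}. We call it the true
solution.

Let $\bar X$ solve the Coulomb equation $m\bar X''=G(\bar X)$ with
$\bar X(0)=\eps q^0$ and $\bar X'(0)=\eps^{-1/2}v^0$. We assume that there are
$T,D>0$, independent of $\eps$, such that
\begin{equation}\label{hyp}
 D^{-1}\le|\bar X_\alpha-\bar X_\beta|\le D\quad(\alpha\ne\beta),\qquad
 |\bar X'|\le D\qquad\mbox{on }[0,T].
\end{equation}
This covers the setting of \cite{KS2}. There the Coulomb solution has a first
singular time $\tau_{\rm C}$, and $T=\min\{\tau_{\rm C}-\delta_0,T_0\}$ with
$0<\delta_0<\tau_{\rm C}$ and $T_0>0$, so that $D$ exists by compactness.

Throughout, $\eps$ is sufficiently small. The threshold and the constants $C$ may
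depend on $N$, $\varphi$, the masses, the charges, $D$, $T$, and on the constants
named in the statement at hand. They do not depend on the data in any other way.

\begin{lemma}\label{apriori}
There is $\bar e>0$, depending only on $\varphi$ and the bare masses, with the
following property. If $|e_\alpha|\le\bar e$ for all $\alpha$ and {\rm(\ref{solitons})},
{\rm(\ref{hyp})} hold, then for $t\in[0,T\eps^{-3/2}]$
\begin{equation}\label{bounds}
 C_*\eps^{-1}\le|q_\alpha-q_\beta|\le C^*\eps^{-1}\quad(\alpha\ne\beta),\qquad
 |v_\alpha|\le C_v\sqrt\eps,\qquad|\dot v_\alpha|\le C\eps^2,
\end{equation}
with $C_*=1/(2D)$ and $C^*=C_v=2D$. Moreover
$|Q-\bar X|+|Q'-\bar X'|\le C\sqrt\eps$ on $[0,T]$.
\end{lemma}

The proof is in Section \ref{apriori-sect}. We can now state the theorem.

\begin{theorem}\label{main}
Let the assumptions of Lemma \ref{apriori} hold. Let $C^*>0$ be $2D$, or any other
constant for which the upper bound on the distances in {\rm(\ref{bounds})} is valid,
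and put
\[ t_0=4(R_\varphi+C^*\eps^{-1}). \]
Then there are $\eps_1>0$ and $C^\infty$-functions
$h_\eps:\R^{3N}\times\R^{3N}\to\R^{3N}$, $0<\eps\le\eps_1$, such that {\rm(\ref{eff})}
has a unique solution on $[t_0,T\eps^{-3/2}]$ with
\begin{equation}\label{data}
 r(t_0)=q(t_0),\qquad u(t_0)=v(t_0),\qquad\dot u(t_0)=h_\eps\big(q(t_0),v(t_0)\big).
\end{equation}
On this interval
\begin{equation}\label{errors}
 |q-r|\le C\eps,\qquad|v-u|\le C\eps^{5/2},\qquad|\dot v-\dot u|\le C\eps^4,
\end{equation}
\begin{equation}\label{energy}
 |\HD(q,v)-\HD(r,u)|\le C\eps^3,
\end{equation}
and, with $u_{\beta\beta'}=u_\beta-u_{\beta'}$,
\begin{align}\label{reduced}
 \frac{d}{dt}\frac{\partial\LD}{\partial u_\alpha}
 =\frac{\partial\LD}{\partial r_\alpha}
 &+\frac{e_\alpha}{12\pi}\sum_{\beta\ne\beta'}\frac{e_\beta e_{\beta'}}{4\pi}
 \Big(\frac{e_\beta}{m_\beta}-\frac{e_{\beta'}}{m_{\beta'}}\Big)
 \Big[\frac{u_{\beta\beta'}}{|r_{\beta\beta'}|^3}
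 -\frac{3\,r_{\beta\beta'}\cdot u_{\beta\beta'}}{|r_{\beta\beta'}|^5}\,
 r_{\beta\beta'}\Big]\nonumber\\
 &+\cO(\eps^{9/2}).
\end{align}
The functions $h_\eps$ depend on the data only through $D$ and $T$.
\end{theorem}

\begin{remarks}{\rm
(a) Theorem \ref{main} contains all conclusions of \cite[Theorem 3.5]{KS2} and of the
remarks following it. There $h_\eps$ is of class $C^k$ on a compact set, and the
bounds in (\ref{errors}) are $\sqrt\eps$, $\eps^2$, and $\eps^{7/2}$. In
(\ref{errors}) the relative errors are $\cO(\eps^2)$, the order of the first term
omitted from (\ref{eff}).

(b) The preamble of \cite[Theorem 3.5]{KS2} recalls the auxiliary lemmas of that
paper. Its Lemmas 3.1 and 3.2, which provide the constants in the theorem, correspond
to our Lemma \ref{apriori}. Its Lemmas 3.3 and 3.4 bound $\ddot v$ and $\dddot v$. We
do not need these two, and they cannot be added to Theorem \ref{main}: Appendix B
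shows that on the stated time intervals they fail in general.

(c) In \cite[Theorem 5.1]{KS2} the graph of $h_\eps$ is a locally invariant manifold.
The main theorem does not assert this, and we do not claim it for our $h_\eps$.}
\end{remarks}


\section{Expansion of the Lorentz force}

Let $p(s)$, $s\le0$, be the history of a unit point charge, with $p(0)=0$. We assume
that $p$ is $C^1$ and piecewise $C^2$. Fix $x\ne0$, put $d=|x|$, and suppose that
$|\dot p|\le1/3$ on $[-3d/2,0]$. On this interval $s+|x-p(s)|$ has slope between
$2/3$ and $4/3$, and its value at $s=0$ is $d$. Hence it has exactly one zero, the
retarded time $s\in[-3d/2,-3d/4]$. With $y=x-p(s)$ and $n=y/|y|$, the retarded field
at $x$ at time zero is \cite[\S\,14.1]{Jackson}
\begin{equation}\label{LW}
 E=\frac{(1-\dot p^2)(n-\dot p)+|y|\,n\wedge((n-\dot p)\wedge\ddot p)}
 {4\pi(1-n\cdot\dot p)^3|y|^2},\qquad B=n\wedge E,
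\end{equation}
where $\dot p$ and $\ddot p$ are taken at $s$. The force on a unit test charge with
velocity $w$ therefore has the form
\begin{equation}\label{split}
 f[p](x,w):=E+w\wedge B
 =f^{\rm vel}(y,\dot p,w)+f^{\rm acc}(y,\dot p,w)\,\ddot p .
\end{equation}
The vector $f^{\rm vel}$ and the matrix $f^{\rm acc}$ are smooth for $y\ne0$,
$|\dot p|<1$, and homogeneous in $y$ of degree $-2$ and $-1$.

Continue the true orbits by $q_\alpha(t)=q_\alpha^0+tv_\alpha^0$ for $t<0$. Their
retarded fields solve (\ref{maxwell}) and equal (\ref{solitons}) at $t=0$. By
uniqueness for the linear Maxwell equations they are the true fields. A rigid charge
is a superposition of translated point charges, so for $t\ge0$
\begin{equation}\label{force}
 F_\alpha(t)=\sum_{\beta}e_\alpha e_\beta\int d^3z\,\psi(z)\,
 f[p_\beta]\big(q_\alpha(t)-q_\beta(t)+z,\,v_\alpha(t)\big),
\end{equation}
where $p_\beta(s)=q_\beta(t+s)-q_\beta(t)$. We use this formula only while the speeds
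are at most $1/3$. The function $\psi\ge0$ is radial, has integral one, and vanishes
for $|z|\ge2R_\varphi$.

We need two facts about point charges, both proved in Appendix A. The first one
replaces all estimates on higher derivatives.

\begin{lemma}\label{lip}
There is an absolute constant $\kappa$ such that the following holds. Let $p$ and
$\tilde p$ be histories as above with $\dot p(0)=\dot{\tilde p}(0)$. Suppose that
$\tilde p$ is $C^3$, with $|\ddot{\tilde p}|\le d^{-1}$ and
$|\tilde p^{(3)}|\le d^{-2}$ on $[-3d/2,0]$. Then for $|w|\le1$
\[
 |f[p](x,w)-f[\tilde p](x,w)|\le\frac\kappa d\,
 \sup_{[-3d/2,\,0]}|\ddot p-\ddot{\tilde p}|.
\]
\end{lemma}

The second concerns the cubic history $p(s)=vs+\frac12as^2+\frac16js^3$, for which we
write $f(x;v,a,j,w)$ instead of $f[p](x,w)$. By the implicit function theorem this is
a smooth function as long as $|v|$, $|x||a|$, and $|x|^2|j|$ are small. For every
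$d>0$ it satisfies
\begin{equation}\label{homog}
 f(x;v,a,j,w)=d^{-2}f(x/d;v,da,d^2j,w).
\end{equation}

\begin{lemma}\label{series}
Let $p$ be the cubic above, $\rho(x,t)=|x-p(t)|$, and
\[
 \Phi_k=\frac{(-1)^k}{4\pi k!}\,\partial_t^k\rho^{k-1},\qquad
 \cA_k=\frac{(-1)^k}{4\pi k!}\,\partial_t^k(\rho^{k-1}\dot p),\qquad
 \cA_{-1}=\cA_{-2}=0.
\]
The coefficient of $\lambda^k$ in the Taylor series of
$f(x;\lambda v,\lambda^2a,\lambda^3j,\lambda w)$ at $\lambda=0$ is
\[
 f_k=\big[-\nabla\Phi_k-\partial_t\cA_{k-2}
 +w\wedge(\nabla\wedge\cA_{k-2})\big]_{t=0}.
\]
\end{lemma}

Since $\Phi_1=0$, $\nabla\rho^2=2(x-p)$, and $\cA_1=-\ddot p/4\pi$, we have
\begin{equation}\label{odd}
 f_1=0,\qquad f_3=-\frac{j}{12\pi}+\frac{j}{4\pi}=\frac{j}{6\pi}.
\end{equation}
This is the radiation damping, for the self-force and the interaction alike. In the
next two lemmas $v,w=\cO(\sqrt\eps)$, $a=\cO(\eps^2)$, and $j=\cO(\eps^{7/2})$.

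\subsection{The self-force}

\begin{lemma}\label{self}
The function $F^{\rm self}(v,a,j)=\int d^3z\,\psi(z)f(z;v,a,j,v)$ satisfies
\[
 F^{\rm self}=-\frac43\me a-\frac{16}{15}\me\Big(\frac12v^2a+(v\cdot a)v\Big)
 +\frac{j}{6\pi}+\cO(\eps^4).
\]
\end{lemma}
\proof By (\ref{homog}) with $d=|z|$, every derivative of the integrand in $(v,a,j)$
is $\cO(|z|^{-2})$. So $F^{\rm self}$ is smooth near the origin and can be expanded
under the integral. The field of a uniformly moving charge is odd in $z$, whence
$F^{\rm self}(v,0,0)=0$. Spatial inversion shows that $F^{\rm self}$ is odd in
$(v,a,j)$. Thus
\[ F^{\rm self}=B_1(v)a+B_2(v)j+\cO(a^2+j^2) \]
with smooth matrices $B_1$, $B_2$ that are even in $v$. Up to $\cO(\eps^4)$ only the
monomials of type $a$, $j$, and $v^2a$ remain. They belong to $f_2$, $f_3$, and $f_4$,
respectively, and $f_3$ is given by (\ref{odd}).

Write $\langle g\rangle=(4\pi)^{-1}\int d^3z\,\psi g$, so that
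$\langle|z|^{-1}\rangle=2\me$. Rotational invariance, together with
$\Delta|z|=2/|z|$ and $\Delta^2|z|^3=24/|z|$, gives
\[
 \langle\partial_i\partial_k|z|\rangle=\tfrac43\me\delta_{ik},\qquad
 \langle\partial_i\partial_k\partial_l\partial_n|z|^3\rangle
 =\tfrac{16}5\me(\delta_{ik}\delta_{ln}+\delta_{il}\delta_{kn}+\delta_{in}\delta_{kl}).
\]
The terms of type $a$ in $f_2$ contribute
\[
 \big\langle\tfrac12\nabla(a\cdot\nabla)|z|-a|z|^{-1}\big\rangle=-\tfrac43\me a .
\]
The terms of type $v^2a$ in the three summands of $f_4$ contribute
\begin{align*}
 \big\langle\tfrac14\nabla(a\cdot\nabla)(v\cdot\nabla)^2|z|^3\big\rangle
 &=\tfrac45\me\big(v^2a+2(v\cdot a)v\big),\\
 -\tfrac32\big\langle a(v\cdot\nabla)^2|z|+v(v\cdot\nabla)(a\cdot\nabla)|z|\big\rangle
 &=-2\me\big(v^2a+(v\cdot a)v\big),\\
 -\tfrac12v\wedge\big\langle\nabla\wedge
 \big[v(a\cdot\nabla)|z|+2a(v\cdot\nabla)|z|\big]\big\rangle
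 &=\tfrac23\me\big(v^2a-(v\cdot a)v\big).
\end{align*}
Their sum is $-\frac8{15}\me v^2a-\frac{16}{15}\me(v\cdot a)v$.\qed

\subsection{The interaction force}

With $n=(x-p)/\rho$, define
\[
 \ell(x,w,t)=-\frac1{4\pi\rho}+\frac{w\cdot\dot p+(w\cdot n)(\dot p\cdot n)}{8\pi\rho}.
\]
Up to the factor $e_\alpha e_\beta$ this is the pair term in (\ref{darwin}).

\begin{lemma}\label{mutual}
If $1/(2D)\le\eps|x|\le2D$, then
\[
 \int d^3z\,\psi(z)f(x+z;v,a,j,w)
 =\Big[\frac{\partial\ell}{\partial x}
 -\frac{d}{dt}\frac{\partial\ell}{\partial w}\Big]_{t=0}+\frac{j}{6\pi}+\cO(\eps^4),
\]
where $d/dt=\partial_t+w\cdot\nabla$.
\end{lemma}
\proof Put $\lambda=\sqrt\eps$. By (\ref{homog}) with $d=\eps^{-1}$, the value of $f$
in the integral is
$\eps^2f(\eps x+\eps z;\lambda V,\lambda^2A,\lambda^3J,\lambda W)$ with bounded
$V,A,J,W$. Since $\psi$ is even, dropping $\eps z$ changes the integral by
$\cO(\eps^4)$. Taylor's formula in $\lambda$ and (\ref{odd}) then give
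$f_0+f_2+j/6\pi+\cO(\eps^4)$, evaluated at $(x;v,a,j,w)$.

Now $f_0+f_2$ is the Lorentz force of the potentials $(\Phi_0+\Phi_2,\cA_0)$. The gauge
function $g=\partial_t\rho/8\pi$ turns them into
\[
 \Phi_0+\Phi_2-\partial_tg=\frac1{4\pi\rho},\qquad
 \cA_0+\nabla g=\frac{\dot p+(\dot p\cdot n)n}{8\pi\rho}.
\]
The Lagrangian of a test charge in these potentials is $\ell$.\qed

\subsection{Summary}

We fix $\bar e$ by
\begin{equation}\label{ebar}
 32\pi\kappa\me\bar e^2=\min_\alpha\mb
\end{equation}
and assume $|e_\alpha|\le\bar e$ from now on. A state $(X,U)$ is called
\emph{admissible} if $1/(2D)\le|X_\alpha-X_\beta|\le2D$ for $\alpha\ne\beta$ and
$|U|\le2D$.

\begin{lemma}\label{summary}
Let $L,\Gamma>0$ and $\sigma_0=4(R_\varphi+L\eps^{-1})\eps^{3/2}$. Suppose that on
$[0,\sigma]$ the state $(Q,Q')$ is admissible and $|Q_\alpha-Q_\beta|\le L$. For
$A,J\in\R^{3N}$ with $|A|,|J|\le\Gamma$ put
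\[ \Delta(\tau)=\sup_{-\tau\le s\le0}|Q''(\sigma+s)-A-sJ|. \]
Then
\begin{align*}
 |Q''(\sigma)-A|\le{}&\tfrac14\Delta(3R_\varphi\eps^{3/2})
 +C\eps\,\Delta(\tfrac25\sigma_0)\\
 &+C\big|\cR(Q(\sigma),Q'(\sigma),A,J)\big|+C\eps^2 .
\end{align*}
\end{lemma}
\proof At $t=\eps^{-3/2}\sigma$, equation (\ref{lorentz}) reads
$M_\alpha\dot v_\alpha=F_\alpha$, where
\[
 M_\alpha a=\mb\big(\gamma_\alpha a+\gamma_\alpha^3(v_\alpha\cdot a)v_\alpha\big).
\]
The matrix $M_\alpha$ is symmetric and $M_\alpha\ge\mb$. Let $\tilde F_\alpha$ be
(\ref{force}) with each $p_\beta$ replaced by the cubic with parameters $v_\beta(t)$,
$a_\beta=\eps^2A_\beta$, and $j_\beta=\eps^{7/2}J_\beta$. Expanding $\gamma_\alpha$ and
using Lemma \ref{self} and (\ref{masses}), we get
\[
 M_\alpha a_\alpha-e_\alpha^2F^{\rm self}(v_\alpha,a_\alpha,j_\alpha)
 =m_\alpha a_\alpha+m_\alpha^*\Big(\frac12v_\alpha^2a_\alpha
 +(v_\alpha\cdot a_\alpha)v_\alpha\Big)-\frac{e_\alpha^2}{6\pi}j_\alpha+\cO(\eps^4).
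\]
The mass terms are the Euler--Lagrange expression of the kinetic part of $\LD$. Lemma
\ref{mutual} accounts for the pair terms. So
$M_\alpha a_\alpha-\tilde F_\alpha=\eps^2\cR_\alpha+\cO(\eps^4)$, with $\cR$ evaluated
as in the statement, and therefore
\[
 \mb|\dot v_\alpha-a_\alpha|\le|F_\alpha-\tilde F_\alpha|+\eps^2|\cR|+C\eps^4 .
\]

We bound $F_\alpha-\tilde F_\alpha$ by Lemma \ref{lip}. It applies because
$d\le C\eps^{-1}$ throughout. For $\beta=\alpha$ we have $d=|z|\le2R_\varphi$, and
$\int d^3z\,\psi/|z|=8\pi\me$. By (\ref{ebar}) this term is at most
$\frac14\mb\eps^2\Delta(3R_\varphi\eps^{3/2})$. For $\beta\ne\alpha$ we have
$1/d\le C\eps$ and
\[
 \tfrac32d\le\tfrac32(L\eps^{-1}+2R_\varphi)\le\tfrac25\eps^{-3/2}\sigma_0 .
\]
These terms are at most $C\eps^3\Delta(\frac25\sigma_0)$. Now divide by
$\mb\eps^2$.\qed


\section{Construction of solutions without runaway}

On the Coulomb scale (\ref{eff}) is the equation $\cR(X,X',X'',X''')=0$. We first
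invert its constant coefficient part. With $\theta=\sum_\beta e_\beta^2/(6\pi m_\beta)$
one has $(m^{-1}P)^2=\theta\,m^{-1}P$. Hence $m^{-1}P=\theta\Pi$ for a projection
$\Pi$, where we take $\Pi=0$ if all charges vanish. Put $\nu=\theta\eps^{3/2}$ and
\begin{equation}\label{S}
 (\cS g)(\sigma)=(1-\Pi)g(\sigma)+\Pi\int_0^\infty ds\,e^{-s}g(\sigma+\nu s).
\end{equation}
For $g\in C_0^1(\R)$, integration by parts gives $\cS g-\nu\Pi(\cS g)'=g$. The operator
$\cS$ commutes with differentiation. In the supremum norm it is bounded by
$c_0=|1-\Pi|+|\Pi|$.

Next we cut off the nonlinearities. Choose a smooth $\tilde G$, bounded together with
all its derivatives, which equals $G$ when all distances are at least $1/(2D)$. Put
$\Gamma_0=1+c_0\sup|m^{-1}\tilde G|$. Choose $\tilde H$ of the same kind, equal to $H$
for admissible $(X,U)$ and $|A|\le\Gamma_0$.

\begin{lemma}\label{construct}
To each $(X^0,U^0)\in\R^{6N}$ one can assign a $C^3$-solution of
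\begin{equation}\label{cutoff}
 mX''-\eps^{3/2}PX'''=\tilde G(X)+\eps\tilde H(X,X',X''),\qquad|\sigma|\le T+1,
\end{equation}
with $X(0)=X^0$, $X'(0)=U^0$, and $|X''|\le\Gamma_0$, in such a way that
$\hat h_\eps(X^0,U^0):=X''(0)$ is a $C^\infty$-function. Moreover $X'''$ is bounded and
Lipschitz, uniformly in $\eps$, in $X^0$, and for $U^0$ in bounded sets.
\end{lemma}
\proof Let $I=[-T-2,T+2]$. Fix a smooth $\chi:\R\to[0,1]$ which is supported in the
interior of $I$ and equals one on $[-T-1,T+1]$. For $A\in C(I;\R^{3N})$ let $X$ be the
function with $X''=A$ and the prescribed data, and set
\[
 g[A]=\chi\,m^{-1}\big(\tilde G(X)+\eps\tilde H(X,X',A)\big),
\]
extended by zero to $\R$. We look for a fixed point of $A\mapsto\cS g[A]|_I$. All
values of this map are bounded by $\Gamma_0$.

Use the norm $\|A\|=\sup_Ie^{-\mu|\sigma|}|A(\sigma)|$ with $\mu\ge1$. Integration from
$0$ has norm at most $1/\mu$, so $g$ is Lipschitz with constant $C(\mu^{-1}+\eps)$. If
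$\mu\nu\le1/2$, then $\cS$ has norm at most $2c_0$. Fixing $\mu$ large and then taking
$\eps$ small, we obtain a contraction with constant $1/2$ for all data. The map is
$C^\infty$ in $(A,X^0,U^0)$, since it is composed of bounded linear maps and
superposition with smooth functions on $C(I)$. By the implicit function theorem the
fixed point $A$, and hence $A(0)$, is $C^\infty$ in $(X^0,U^0)$.

The iterates $A_0=0$, $A_{k+1}=\cS g[A_k]$ are smooth in $\sigma$ and bounded by
$\Gamma_0$. The corresponding velocities are bounded by $|U^0|+C$. The chain rule gives
\[ \sup|A_{k+1}'|\le C+C\eps\sup|A_k'|, \]
where only the first constant depends on the bound for $U^0$. So the $A_k'$ are
uniformly bounded. Differentiating once more gives the same inequality for the second
derivatives, which are therefore bounded as well. By Arzel\`a--Ascoli, the limit $A$ is
$C^1$ and $A'$ is bounded and Lipschitz with the same constants. Finally
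$A-\nu\Pi A'=g[A]$, and this is (\ref{cutoff}) where $\chi=1$.\qed

Since $P$ is not invertible, uniqueness for (\ref{eff}) needs a short argument.

\begin{lemma}\label{unique}
A solution of $\cR(X,X',X'',X''')=0$ along which $(X,X')$ is admissible is the only
solution with its values of $X$, $X'$, $X''$ at a given time.
\end{lemma}
\proof Let $\mathbf e:\R^3\to\R^{3N}$ be the map $y\mapsto(e_\alpha y)_\alpha$, so that
$P=\mathbf e\mathbf e^t/6\pi$, and put $y=\mathbf e^tX''$. The equation has the form
\[
 X''=\mathcal M^{-1}\Big(G(X)+\eps H(X,X',0)+\frac{\eps^{3/2}}{6\pi}\,\mathbf ey'\Big).
\]
Here $\mathcal M(X,X')=m+\cO(\eps)$ is the velocity Hessian of the Lagrangian. It is
positive definite near admissible states. If $\mathbf e=0$, this is a regular equation
of second order. Otherwise $\mathbf e^t\mathcal M^{-1}\mathbf e$ is invertible. Applying
$\mathbf e^t$ then expresses $y'$, and hence also $X''$, as a smooth function of
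$(X,X',y)$. So $(X,X',y)$ solves a regular first order system.\qed


\section{Comparison of the true and the effective dynamics}

\subsection{A delay inequality}

The following lemma will be used twice, first with the Coulomb solution and then with
the solution from Lemma \ref{construct}.

\begin{lemma}\label{compare}
Let $L,\Gamma>0$ and $\sigma_0=4(R_\varphi+L\eps^{-1})\eps^{3/2}$. Suppose that on
$[0,T_1]\subset[0,T]$ the state $(Q,Q')$ is admissible and $|Q_\alpha-Q_\beta|\le L$.
Let $X\in C^3([-1,T])$ be such that $|X''|$, $|X'''|$, and the Lipschitz constant of
$X'''$ are at most $\Gamma$. Consider the two cases
\[
 \mbox{\rm(a)}\ \ \sigma_1=0,\ \eta=\sqrt\eps;\qquad\quad
 \mbox{\rm(b)}\ \ \sigma_1=\sigma_0\le T_1,\ \eta=\eps^2 .
\]
Assume that $(X,X')=(Q,Q')$ at $\sigma_1$, and that on $[0,T]$ the state $(X,X')$ is
admissible and $|\cR(X,X',X'',X''')|\le\eta$. Then
\begin{align}
 |Q''-X''|&\le C\big(\eta+\eps^{2\sigma/\sigma_0}\big)&&\mbox{on }[0,T_1],\label{acc}\\
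 |Q-X|+|Q'-X'|&\le C\eta&&\mbox{on }[\sigma_1,T_1].\label{pos}
\end{align}
Neither $C$ nor the threshold for $\eps$ depends on $T_1$.
\end{lemma}
\proof Put $b=|Q''-X''|$ on $[-1,T_1]$. For negative times $Q''=0$, so $b\le\Gamma$
there. For $\sigma\in[0,T_1]$, integration gives
\begin{equation}\label{integ}
 (|Q-X|+|Q'-X'|)(\sigma)\le(1+T)\Big|\int_{\sigma_1}^\sigma b\,\Big| .
\end{equation}
Apply Lemma \ref{summary} with $A=X''(\sigma)$ and $J=X'''(\sigma)$. By Taylor's formula
for $X''$ we have $\Delta(\tau)\le\sup_{[\sigma-\tau,\sigma]}b+\Gamma\tau^2$, and
$\sigma_0^2=\cO(\eps)$. For $|A|\le\Gamma$ the functions $G$ and $H$ are Lipschitz on
the admissible states, as they extend to smooth functions with bounded derivatives. So
the term with $\cR$ is at most $C\eta$ plus a multiple of (\ref{integ}). This yields
\begin{equation}\label{delay}
 b(\sigma)\le\frac14\sup_{[\sigma-3R_\varphi\eps^{3/2},\,\sigma]}b
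 +C\eps\sup_{[\sigma-2\sigma_0/5,\,\sigma]}b
 +C\Big|\int_{\sigma_1}^\sigma b\,\Big|+C\eta .
\end{equation}

For $\mu\ge1$ introduce
\[
 \omega(\sigma)=\eta e^{\mu\sigma}+\eps^{2\sigma/\sigma_0},\qquad
 \Lambda=\sup_{[-1,T_1]}\frac b\omega<\infty .
\]
Below, $o(1)$ refers to $\eps\to0$ with $\mu$ fixed. For $\tau\ge0$ we have
$\omega(\sigma-\tau)\le\eps^{-2\tau/\sigma_0}\omega(\sigma)$. On the short window in
(\ref{delay}) this factor is $\eps^{-\cO(\eps)}=1+o(1)$. On the long window it is at
most $\eps^{-4/5}$. In both cases (a) and (b) we have
$\sigma_0\,\eps^{2\sigma_1/\sigma_0}\le C\eta$. Hence for $\sigma\ge\sigma_1$
\begin{equation}\label{intomega}
 \int_{\sigma_1}^\sigma\omega\le\frac{\eta e^{\mu\sigma}}{\mu}
 +\frac{\sigma_0\,\eps^{2\sigma_1/\sigma_0}}{2|\log\eps|}
 \le\Big(\frac1\mu+o(1)\Big)\eta e^{\mu\sigma}.
\end{equation}
For $0\le\sigma\le\sigma_1$ we have instead
$\int_\sigma^{\sigma_1}\omega\le\sigma_0e^{\mu\sigma_0}\omega(\sigma)
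=o(1)\,\omega(\sigma)$. Dividing (\ref{delay}) by $\omega(\sigma)$ gives
\[
 \frac{b(\sigma)}{\omega(\sigma)}
 \le\Big(\frac14+C\eps^{1/5}+\frac C\mu+o(1)\Big)\Lambda+C,\qquad\sigma\in[0,T_1],
\]
with $C$ independent of $\mu$. For $\sigma<0$ the quotient is at most $\Gamma$, because
$\omega\ge1$. Choose $\mu$ and then $\eps$ so that the bracket is at most $1/2$. Then
$\Lambda\le\max\{\Gamma,2C\}$, which is (\ref{acc}). The bound (\ref{pos}) follows from
(\ref{integ}) and (\ref{intomega}).\qed

\subsection{Proof of Lemma \ref{apriori}}\label{apriori-sect}

Let $\bar e$ be given by (\ref{ebar}). Extend $\bar X$ to $[-1,0]$ by its fourth order
Taylor polynomial at $0$. By (\ref{hyp}) and the Coulomb equation, its derivatives of
orders two to four are bounded, and on $[0,T]$ its residual $\cR$ is $\cO(\eps)$.

Let $T_1\le T$ be maximal such that $(Q,Q')$ is admissible on $[0,T_1]$. Lemma
\ref{compare}(a) with $X=\bar X$ and $L=2D$ gives
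\[ |Q''|\le C,\qquad|Q-\bar X|+|Q'-\bar X'|\le C\sqrt\eps\qquad\mbox{on }[0,T_1]. \]
By (\ref{hyp}), the inequalities defining admissibility are then strict at $T_1$. Hence
$T_1=T$, and (\ref{bounds}) follows by undoing (\ref{scale}).\qed

\subsection{Proof of Theorem \ref{main}}

Define $h_\eps(r,u)=\eps^2\hat h_\eps(\eps r,\eps^{-1/2}u)$ and
$\sigma_0=\eps^{3/2}t_0$. Let $X$ be the solution from Lemma \ref{construct} with data
$(Q(\sigma_0),Q'(\sigma_0))$, translated in time so that these data are attained at
$\sigma_0$. It is defined on $[-1,T]$, and $r(t)=\eps^{-1}X(\eps^{3/2}t)$ satisfies
(\ref{data}).

By (\ref{cutoff}) we have $mX''=\tilde G(X)+\cO(\eps)$, while
$m\bar X''=\tilde G(\bar X)$ on $[0,T]$. At $\sigma_0$ the two states differ by
$\cO(\sqrt\eps)$, by Lemma \ref{apriori}. Gronwall's inequality extends this bound to
$[0,T]$. Hence $(X,X')$ is admissible on $[0,T]$ and the cut-offs are inactive. So $r$
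solves (\ref{eff}), and by Lemma \ref{unique} it is the only solution with the data
(\ref{data}).

Now apply Lemma \ref{compare}(b) with $L=C^*$ and $T_1=T$. Since
$\eps^{2\sigma/\sigma_0}\le\eps^2$ for $\sigma\ge\sigma_0$, we obtain
\[ |Q-X|+|Q'-X'|+|Q''-X''|\le C\eps^2\qquad\mbox{on }[\sigma_0,T]. \]
This is (\ref{errors}). The function $\eps^{-1}\HD(\eps^{-1}X,\sqrt\eps\,U)$ is Lipschitz
on the admissible states, uniformly in $\eps$, so (\ref{energy}) follows too.

It remains to show (\ref{reduced}). The function $mX''-G(X)=\eps H+\eps^{3/2}PX'''$ has
Lipschitz constant $\cO(\eps)$ in $\sigma$, by Lemma \ref{construct}. Thus
$mX'''=(G(X))'+\cO(\eps)$. Multiply component $\beta$ by $e_\beta/m_\beta$, sum over
$\beta$, and symmetrize. In the original variables this gives
\[
 \sum_\beta e_\beta\ddot u_\beta
 =\frac12\sum_{\beta\ne\beta'}\frac{e_\beta e_{\beta'}}{4\pi}
 \Big(\frac{e_\beta}{m_\beta}-\frac{e_{\beta'}}{m_{\beta'}}\Big)
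 \frac{d}{dt}\frac{r_{\beta\beta'}}{|r_{\beta\beta'}|^3}+\cO(\eps^{9/2}).
\]
Inserting this into (\ref{eff}) yields (\ref{reduced}).\qed


\section{Appendix A: Proofs of Lemmas \ref{lip} and \ref{series}}

\noindent{\bf Proof of Lemma \ref{lip}\,:} Replacing $x$ by $x/d$ and $p(s)$ by $p(ds)/d$
multiplies $\ddot p$ by $d$ and $f$ by $d^2$. So we may assume $d=1$. Let $b$ be the
supremum in the statement. Integrating from $0$ gives
$|\dot p-\dot{\tilde p}|\le3b/2$ and $|p-\tilde p|\le9b/8$ on $[-3/2,0]$.

The functions $s+|x-p(s)|$ and $s+|x-\tilde p(s)|$ have slope at least $2/3$ and differ
by at most $9b/8$. Hence the retarded times satisfy $|s-\tilde s|\le2b$. For $i=0,1,2$
it follows that
\[
 |p^{(i)}(s)-\tilde p^{(i)}(\tilde s)|
 \le|p^{(i)}(s)-\tilde p^{(i)}(s)|+|s-\tilde s|\,\sup|\tilde p^{(i+1)}|\le4b .
\]
By (\ref{split}), with a tilde marking the quantities which belong to $\tilde p$,
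\[
 f[p]-f[\tilde p]=(f^{\rm vel}-\tilde f^{\rm vel})
 +f^{\rm acc}\big(\ddot p(s)-\ddot{\tilde p}(\tilde s)\big)
 +(f^{\rm acc}-\tilde f^{\rm acc})\,\ddot{\tilde p}(\tilde s).
\]
Both $f^{\rm vel}$ and $f^{\rm acc}$ are bounded and Lipschitz on the compact set
$3/4\le|y|\le3/2$, $|\dot p|\le1/3$, $|w|\le1$. Since $|\ddot{\tilde p}|\le1$, each of
the three terms is at most an absolute constant times $b$.\qed

\noindent{\bf Proof of Lemma \ref{series}\,:} The history $s\mapsto p(\lambda s)$ is the
cubic with parameters $(\lambda v,\lambda^2a,\lambda^3j)$. For small $\lambda>0$ its
retarded potentials at the point $x$ and the time $t/\lambda$ are $\Phi$ and
$\lambda\cA$, where
\[
 (\Phi,\cA)(x,t,\lambda)=\int ds\,\delta\big(t-s-\lambda\rho(x,s)\big)\,
 \frac{(1,\dot p(s))}{4\pi\rho(x,s)}
\]
and the integral runs over a neighborhood of $s=0$. By the implicit function theorem
these functions are smooth in $(x,t,\lambda)$ near $t=\lambda=0$. The force on a test
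charge with velocity $\lambda w$ is
\[ -\nabla\Phi+\lambda^2\big(-\partial_t\cA+w\wedge(\nabla\wedge\cA)\big). \]
For a test function $\chi$ supported near $0$,
\[
 \int dt\,\chi(t)\,(\Phi,\cA)=\int ds\,\chi(s+\lambda\rho)\,\frac{(1,\dot p)}{4\pi\rho}.
\]
Differentiate $k$ times at $\lambda=0$ and integrate by parts. This shows that the
coefficient of $\lambda^k$ in $(\Phi,\cA)$ is $(\Phi_k,\cA_k)$.\qed


\section{Appendix B: Higher derivatives in the initial layer}

This appendix justifies Remark (b) after Theorem \ref{main} and is not used in the proof
of the theorem. With $\tau_{**}=C_*/(8\eps)$, Lemmas 3.3 and 3.4 of \cite{KS2} assert
that, up to the time $T\eps^{-3/2}$,
\begin{equation}\label{claimed}
 |\ddot v|\le C\eps^{5/2}\ \ (t\ge0),\qquad
 |\ddot v|\le C\eps^{7/2}\ \ (t\ge\tau_{**}),\qquad
 |\dddot v|\le C\eps^5\ \ (t\ge6\tau_{**}).
\end{equation}
The obstacle is the jump of the acceleration at $t=0$, which emits a sharp front.

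\begin{proposition}
Let $N=3$ and $0<|e_\alpha|\le\bar e$. Fix Coulomb data such that the three positions
are not collinear and particle $2$ is strictly closer to particle $1$ than particle $3$
is. Then none of the bounds {\rm(\ref{claimed})} holds with $C$ independent of $\eps$.
\end{proposition}
\proof Let $g=G_2(\bar X(0))/m_2$, and let $n$ be the direction of $q_1^0-q_2^0$. Because
of particle $3$ we have $n\wedge g\ne0$. At $t=0$ all histories are straight, so Lemmas
\ref{self} and \ref{mutual} give $m_{{\rm b}2}\dot v_2(0)=\eps^2m_2g+\cO(\eps^3)$. For
$X=\bar X$ the function $b$ in (\ref{delay}) is bounded, and the last three terms there
are $\cO(\sqrt\eps)$. Iterating (\ref{delay}) $k$ times yields
\begin{equation}\label{relax}
 |\dot v_2(t)-\eps^2g|\le C\eps^2(4^{-k}+\sqrt\eps),\qquad
 3R_\varphi k\le t\le\eps^{-1}.
\end{equation}
Fix $k$ large. Since $m_2\ne m_{{\rm b}2}$, the acceleration $\dot v_2$ changes by an
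amount of order $\eps^2$ within a bounded time. So the first bound fails.

Let $t_*$ solve $t_*=|q_1(t_*)-q_2^0|$, and put $t_\pm=t_*\pm3R_\varphi(k+1)$. Then
$t_*=|q_1^0-q_2^0|+\cO(\eps^{-1/2})$, so $t_--3R_\varphi>6\tau_{**}$. Consider the terms
$\beta=2,3$ in (\ref{force}) for $\alpha=1$. The retarded times on orbit $3$ are negative
at both $t_-$ and $t_+$. Those on orbit $2$ are negative at $t_-$ and lie in
$[3R_\varphi k,3R_\varphi(k+2)]$ at $t_+$.

Between $t_-$ and $t_+$ the vectors $y$ change by $\cO(\sqrt\eps)$ and the velocities by
$\cO(\eps^2)$. Thus the contributions of $f^{\rm vel}$ change by $\cO(\eps^{7/2})$. The
contributions of $f^{\rm acc}$ vanish at $t_-$. By (\ref{LW}) and (\ref{relax}), at $t_+$
they amount to
\[
 \frac{e_1e_2\eps^2}{4\pi t_*}\Big(n\wedge(n\wedge g)+\cO(4^{-k}+\sqrt\eps)\Big).
\]
So the interaction force on particle $1$ changes by an amount of order $\eps^3$.

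Suppose that $|\ddot v_1|\le C\eps^{7/2}$ for $t\ge6\tau_{**}$. By (\ref{lorentz}) and
Lemmas \ref{lip} and \ref{self}, applied with $a=\dot v_1(t)$ and $j=0$, the interaction
force would equal
\[
 m_1\dot v_1+m_1^*\Big(\frac12v_1^2\dot v_1+(v_1\cdot\dot v_1)v_1\Big)+\cO(\eps^{7/2})
\]
on $[t_-,t_+]$. It would then change by only $\cO(\eps^{7/2})$, a contradiction. Hence
the second bound fails, even for $t\ge6\tau_{**}$. The third bound would imply the second
on $[6\tau_{**},T\eps^{-3/2}]$, by (\ref{bounds}) and the interpolation inequality
$\sup|\ddot v|\le C(\eps^{3/2}\sup|\dot v|+\eps^{-3/2}\sup|\dddot v|)$ on that interval.
So it fails too.\qed


\end{document}
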